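# Stationary policies and finite mixtures suffice for constrained total-reward Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov decision process on a general state space with finitely many expected total reward criteria. We prove that every absolutely convergent performance vector is attained exactly by a stationary policy, provided the policy may stop at states from which the remaining rewards can be made arbitrarily small. No continuity, compactness, absorption, sign or Slater condition is needed. In atomless models the stationary policy can be taken nonrandomized. Under the general convergence condition, every such performance vector is dominated by a finite mixture of nonrandomized stationary policies with the same option to stop. Stopping is unnecessary if the given policy terminates almost surely. Under the usual continuity–compactness conditions, it is unnecessary for mixtures and can be replaced by one bit of memory for stationary policies. This bit cannot be removed.

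## 1. Introduction

### 1.1 The model

The state space $X$ is a measurable space and the action space $A$ is standard Borel. The set $K\subset X\times A$ of feasible pairs is measurable, has sections $A(x)$, and contains the graph of a measurable map. Such maps are called *selectors*. The initial law is $\nu$, and the transition law $Q$ is a substochastic kernel from $K$ to $X$.

Missing mass means termination. This convention covers discounted models, models with an absorbing set, and models that never terminate. All functions are zero after termination, and statements such as "$X_n\in D$ a.s." refer to times before termination.

The reward $r:K\to\mathbb R^d$ is measurable, and $c=|r|$ is its Euclidean norm. For a randomized, history-dependent policy $\pi$, write
$$J(b,\pi)=E^\pi\sum_{n\ge0}b(X_n,A_n),\qquad J(\pi)=J(r,\pi).$$
We write $J_x$ when the initial state is $x$, and often omit the arguments $(X_n,A_n)$. Vectors are ordered coordinatewise. A policy $\pi$ is

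- *integrable* if $J(c,\pi)<\infty$;
- *proper* if it terminates almost surely;
- *transient* if its state occupation measure $\sum_nP^\pi(X_n\in\cdot)$ is $\sigma$-finite, that is, $J(g,\pi)<\infty$ for some measurable $g:X\to(0,1]$.

A *stationary* policy is a kernel $\varphi(da|x)$. A *deterministic* policy is a nonrandomized stationary policy, that is, a selector. A *mixture* chooses one policy at random at time 0 and follows it. The model is *atomless* if $X$ is standard Borel and neither $\nu$ nor any $Q(\cdot|x,a)$ has an atom. The *general convergence condition* is
$$J(r_i^+,\sigma)<\infty\quad\text{for every policy }\sigma\text{ and every }i.\tag{GC}$$

### 1.2 Previous results

The theory of constrained discounted problems rests on three structure theorems. Their known extensions to total rewards are as follows.

**Stationary policies.** A finite occupation measure is generated by the stationary policy obtained by disintegrating it [1, 3, 13, 18]. For infinite occupation measures this fails, even for transient policies (Feinberg and Sonin [15]). Under continuity–compactness conditions, stationary policies suffice for nonnegative costs [6].

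Signed rewards were treated by Dufour and Piunovskiy [7] and by Dufour and Genadot [5]. Both papers use a domination property of $Q$, and [5] also requires a Slater condition. Both assume a bound on the rewards over a class of solutions of the flow equation that may include "phantom" solutions generated by no policy. This bound fails in the one-state model of Example 1 below.

**Finite mixtures.** Optimal finite mixtures of deterministic policies are known for discounted and absorbing models under continuity–compactness conditions [13, 14]. Piunovskiy and Zhang [18] obtained them for semicontinuous models with nonnegative costs in which infinite expected lifetime forces an infinite cost. Dufour and Prieto-Rumeau [9] represented every performance vector by a mixture of $d+1$ deterministic policies, for bounded rewards and *uniformly absorbing* models. Uniform absorption means that
$$\lim_{N\to\infty}\ \sup_\pi\sum_{n\ge N}P^\pi(X_n\in X)=0.$$

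**Purification.** Feinberg and Piunovskiy [12] proved that deterministic policies suffice in uniformly absorbing atomless models, for bounded rewards or under weighted-norm conditions. An extension to measurable state spaces is in [8]. For general atomless total-reward models, the known result gives nonstationary Markov policies [11].

### 1.3 New results

Call a state $x$ **idle** if $\inf_\sigma J_x(c,\sigma)=0$. A policy **with stops** may use, on some measurable set of idle states, an extra action $\dagger$ that earns nothing and ends the process.

**Theorem A.** *Let $\pi$ be any integrable policy.*

**(a)** *There is an integrable stationary policy with stops, $\varphi$, such that $J(\varphi)=J(\pi)$.*

**(b)** *Under (GC), some mixture of at most $d$ integrable deterministic policies with stops has performance at least $J(\pi)$. If all policies are integrable, some mixture of at most $d+1$ of them has performance exactly $J(\pi)$.*

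**(c)** *If the model is atomless, the policy in (a) can be taken deterministic.*

**(d)** *If $\pi$ is proper, or transient, then (a)–(c) hold without stops, and the policies obtained are proper, respectively transient. If $\pi$ has finite memory (Section 2), then (b) holds without stops.*

In particular, in any model, every integrable policy that terminates almost surely has exactly the same performance as a stationary policy that terminates almost surely. Parts (b)–(d) remove uniform absorption and boundedness from the mixture theorem of [9] and the purification theorem of [12].

For problems that need not terminate, consider the following condition.

**(Z)** There is a selector $f_0$ that, started at any idle state, almost surely earns only nonnegative reward vectors.

Condition (Z) holds if $r\ge0$. It also holds under either of Schäl's conditions, as used in [5]. In these, $X$ and $A$ are Borel spaces, each $A(x)$ is compact, and one of the following holds.

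- **(W)** The multifunction $A(\cdot)$ and the functions $r_i$ are upper semicontinuous, and $Qh$ is continuous for every bounded continuous $h$.
- **(S)** Each $r_i(x,\cdot)$ is upper semicontinuous, and $Q(E|x,\cdot)$ is continuous for every $x$ and every Borel set $E$.

Indeed, under (W) or (S) some selector minimizes the expected total of the nonnegative lower semicontinuous cost $\sum_i r_i^-$ from every initial state [20]. At an idle state this minimum is zero.

A **one-switch policy** follows a stationary rule, but at each step switches permanently to $f_0$ with a probability depending only on the current state.

**Theorem B.** *Assume (Z), and let $\pi$ be integrable.*

**(a)** *Some one-switch policy has performance at least $J(\pi)$, where coordinates equal to $+\infty$ are allowed. If $r\ge0$, some stationary policy does.*

**(b)** *Under (GC), some mixture of at most $d$ deterministic policies, without stops, has performance at least $J(\pi)$.*

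Thus, when one criterion is maximized under $q$ inequality constraints and (GC) holds together with (W) or (S), nothing is lost by using mixtures of $q+1$ deterministic policies, or by using one-switch policies. If a finite optimum is attained, it is attained in both classes. Section 7 also removes the Slater condition from the main theorems of [5].

For $d=1$, statements of this kind go back to Ornstein [17], Orkin [16], Schäl [21] and Feinberg [10]. With several criteria, Lagrangian arguments lose the boundary of the performance set, and this set need not be closed. Our main tool, Lemma 3, nearly optimizes one criterion by a deterministic policy while preserving certain others exactly.

### 1.4 Sharpness

Each example has a single state. The action "go" terminates, and all other actions return to the state.

1. *Stops, or the switch, are necessary.* Let "stay" earn $(0,0)$ and "go" earn $(1,-1)$. Stationary policies attain only these two vectors, but $(\frac12,-\frac12)$ is attainable.
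2. *Condition (Z) cannot be dropped from Theorem B.* Let action $n\ge1$ earn $-2^{-n}$, with no "go" action. Integrable policies exist, but every stationary policy earns $-\infty$.
3. *Mixtures need (GC).* Let "stay" earn $(1,-1)$ and "go" earn $(0,0)$. A proper policy attains $(1,-1)$, but every integrable deterministic policy earns $(0,0)$.
4. *The number of criteria must be finite.* Take actions "go", $a_1,a_2,\dots$, with their indicators as criteria. A proper policy can play each $a_n$ at most once, with probability $1/n$. A stationary policy that uses "go" has finite expected lifetime, so it cannot match this, even with stops.

## 2. Preliminaries

We allow initial laws of mass less than one. For a stationary $\varphi$, we write $Q_\varphi$ and $c_\varphi$ for the averages of $Q$ and $c$ over $\varphi$. We use two standard facts.

**Markov replacement** [4]. Every control rule, including one with auxiliary memory and randomization, gives the same laws of the pairs $(X_n,A_n)$ as some Markov policy. That policy is obtained by disintegrating these laws. We therefore treat such rules as policies. Countable mixtures show that (GC) implies $\sup_\sigma J(r_i^+,\sigma)<\infty$.

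**Selection** [2]. Let $B\subset X\times A$ be measurable and let $\kappa$ be a probability kernel from $X$ to $A$. On $\{x:\kappa(B_x|x)>0\}$ there is a measurable $f$ with $(x,f(x))\in B$.

This is usually stated for standard Borel $X$. In general, $B$ depends on $x$ only through a measurable map into $\{0,1\}^{\mathbb N}$. One then applies the Borel statement on $\{0,1\}^{\mathbb N}\times\mathcal P(A)$.

### Controllers

A *controller* consists of a countable memory set $M$, an initial memory, and a kernel that draws $(A_n,M_{n+1})$ given $Y_n=(X_n,M_n)$. It has *finite memory* if $M$ is finite. Markov policies are controllers, so we may assume that $\pi$ is one. The process $(Y_n)$ is a Markov chain, and we put
$$w(y)=E_y\sum_{n\ge0}c(X_n,A_n).$$

### Exact policies

Fix a subspace $L\subset\mathbb R^d$ and a measurable $v:X\to L^\perp$. Let $r^\perp$ be the orthogonal projection of $r$ onto $L^\perp$, and set
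$$K_v=\{(x,a):Q|v|(x,a)<\infty,\ \ v(x)=r^\perp(x,a)+Qv(x,a)\}.$$
A pair $(x,\dagger)$ belongs to $K_v$ when $v(x)=0$.

Call a policy **exact** if it is integrable, almost surely uses only pairs in $K_v$, and satisfies $E|v(X_n)|\to0$. Exactness depends only on the laws of the pairs $(X_n,A_n)$.

On $K_v$ we have $|v|\le c+Q|v|$. For an exact policy $\sigma$, all the $E|v(X_n)|$ are therefore finite, and telescoping gives $J(r^\perp,\sigma)=\nu(v)$. Hence **the performance vectors of two exact policies differ by an element of $L$**. Iterating the same inequality shows that an exact controller satisfies
$$|v(X_n)|\le w(Y_n)\quad\text{a.s.}\tag{1}$$

The next two lemmas show that the performance of $\pi$ is rigid in the directions of a suitable $L^\perp$ and can be moved in every direction of $L$. They play the role of the reductions to faces in [8, 12, 14].

**Lemma 1.** *Let $\pi$ be an integrable controller. There are $L$ and $v$ such that $\pi$ is exact and, for each $\ell\notin L^\perp$, some exact controller $\sigma$ has $\ell\cdot J(\sigma)>\ell\cdot J(\pi)$.*

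*If $\pi$ has finite memory, so does $\sigma$. If $\pi$ is stationary, then $\sigma$ is Markov and differs from $\pi$ at only one time, when it uses a kernel bounded by $2\pi$.*

*Proof.* Put $Z_n=(A_n,M_{n+1})$, so that $(X_n,Z_n)$ is a Markov chain. Let $\omega(x,z)$ and $q(x,z)$ be the expected totals of $c$ and $r$ for this chain started at $(x,z)$. Set $q=0$ where $\omega=\infty$. Let $\lambda_n$ be the law of $(X_n,Z_n)$ under $\pi$, and disintegrate
$$\lambda=\sum_n2^{-n-1}\lambda_n=p(dx)\Lambda(dz|x).$$
We take $\Lambda(\cdot|x)$ concentrated on $A(x)\times M$, and $\Lambda=\pi$ if $\pi$ is stationary. Note that $\omega<\infty$ $\lambda$-a.e.

Let $L^\perp$ be the subspace of those $\ell$ for which $\ell\cdot q$ agrees $\lambda$-a.e. with a measurable function of $x$ alone. The projection of $q$ onto $L^\perp$ then agrees $\lambda$-a.e. with a function $v(x)$. By the Markov property,
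$$(x,a)\in K_v\quad\text{and}\quad |v(x)|\le\omega(x,z)\qquad\lambda\text{-a.e.}$$

Start the chain from any law $\lambda'\ll\lambda$ with $\lambda'(\omega)<\infty$. One transition maps $\lambda$ to a measure bounded by $2\lambda$, so all later laws are absolutely continuous with respect to $\lambda$. The chain therefore uses only $K_v$, and $E|v(X_n)|\le E\omega(X_n,Z_n)\to0$. In particular, $\pi$ is exact.

Let $\ell\notin L^\perp$. Two conditionally independent draws from $\Lambda(\cdot|x)$ give different values of $\ell\cdot q$ with positive probability. Thus, for some $n$ and $R<\infty$, the event
$$\ell\cdot q(x,z')>\ell\cdot q(x,z),\qquad \omega(x,z')\le R$$
has positive measure under $\lambda_n(dx,dz)\Lambda(dz'|x)$.

Let $\sigma$ follow $\pi$, except that at time $n$ it draws a second proposal $z'$ from $\Lambda(\cdot|X_n)$ and adopts it on this event. The new law of $(X_n,Z_n)$ is absolutely continuous with respect to $\lambda$ and integrates $\omega$. So $\sigma$ is exact, and it strictly improves $\ell\cdot J$. Its only extra memory is a clock that counts to $n+1$. The assertions for stationary $\pi$ follow from the construction. ∎

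**Lemma 2.** *There are controllers $\sigma_1,\dots,\sigma_k$, each equal to $\pi$ or given by Lemma 1, and a number $\varrho>0$ with the following property. If $\sigma_1',\dots,\sigma_k'$ are exact and $|J(\sigma_i')-J(\sigma_i)|\le\varrho$ for all $i$, then a mixture of the $\sigma_i'$ has performance $J(\pi)$.*

*Proof.* If $L=\{0\}$, take $\sigma_1=\pi$. Otherwise, Lemma 1 and compactness of the unit sphere of $L$ give $\sigma_1,\dots,\sigma_k$ and $\varrho>0$ with
$$\max_i\ \ell\cdot(J(\sigma_i)-J(\pi))>\varrho\qquad(\ell\in L,\ |\ell|=1).\tag{2}$$
The points $J(\sigma_i')$ lie in $J(\pi)+L$. By (2), no $\ell\in L$ separates their convex hull from $J(\pi)$. ∎

## 3. The replanning lemma

We penalize late rewards by a slowly growing weight. At each state we choose a nearly best continuation of $\pi$ for the penalized criterion, play its first action, and then plan again with the clock reset. Each reset reduces the penalty. The reductions have finite expected sum, and this will prevent the resulting policy from postponing its rewards forever.

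**Lemma 3.** *Fix $L$ and $v$, and let $\pi$ be an exact controller. Let $b:K\to\mathbb R$ be measurable, with $|b|\le c$ and $\bar b:=\sup_\sigma J(b^+,\sigma)<\infty$. For every $\varepsilon>0$ there is an exact, transient, deterministic policy with stops, $f$, such that*
$$J(b,f)\ge J(b,\pi)-\varepsilon.$$
*If $\pi$ has finite memory, the same inequality holds for some exact deterministic policy without stops.*

*Proof.* **Step 1: the penalty.** Since $\pi$ is integrable, we can choose
$$0<\eta=\theta_{-1}<\theta_0<\theta_1<\cdots\to\infty,\qquad \sum_{n\ge0}\theta_nE^\pi c(X_n,A_n)\le\varepsilon.$$
Put $c_n(y)=E_yc(X_n,A_n)$, so that $w=\sum_n c_n$, and define
$$t=\sum_{n\ge0}\theta_nc_n,\qquad e=\sum_{n\ge0}(\theta_n-\theta_{n-1})c_n.$$
Where $t(y)<\infty$, the numbers $w(y)$ and $e(y)$ are finite, and we set
$$H(y)=E_y\sum_{n\ge0}b-t(y).$$
Since $t(y)-E_yt(Y_1)=\eta c_0(y)+e(y)$, we have
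$$H(y)+e(y)=E_y\big[(b-\eta c)(X_0,A_0)+H(Y_1)\big].\tag{3}$$

For each $\alpha\in(0,1]$ there is a constant $C_\alpha$ such that
$$w\le C_\alpha e+\alpha H^-\quad\text{on }\{t<\infty\}.\tag{4}$$
Indeed, $\theta_n\ge2/\alpha$ for all but finitely many $n$, so $w\le\frac12C_\alpha e+\frac\alpha2t$ for a suitable $C_\alpha$. Now use $t\le w+H^-$.

**Step 2: the best continuation.** Let $G$ be the measurable set of those $y$ from which, almost surely and for all $n$,
$$t(Y_n)<\infty,\qquad |v(X_n)|\le w(Y_n),\qquad (X_n,A_n)\in K_v.$$
By (1) and $E^\pi t(Y_n)\le\varepsilon$, we have $Y_0\in G$ almost surely. From every point of $G$, the chain almost surely stays in $G$.

Let $D=\{x:(x,m)\in G\text{ for some }m\}$. Define
$$h(x)=\sup\{H(x,m):(x,m)\in G\}\qquad(x\in D),$$
and $h=0$ off $D$. Both $D$ and $h$ are measurable because $M$ is countable.

For every policy $\sigma$, with or without stops, and every $n$,
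$$E^\sigma\Big[\sum_{j<n}b^++h^+(X_n)\Big]\le\bar b.\tag{5}$$
To see this, note that $h^+(x)\le\sup_mE_{(x,m)}\sum b^+$. Follow $\sigma$ for $n$ steps, and then start the controller from the best of the first $l$ memory states for the reward $b^+$. If $\sigma$ stops earlier, continue arbitrarily. This policy earns at most $\bar b$. Letting $l\to\infty$ gives (5).

**Step 3: the policy.** Let $x\in D$ with $h(x)<\infty$. Call $m$ *acceptable at $x$* if
$$(x,m)\in G,\qquad e(x,m)>0,\qquad h(x)\le H(x,m)+\tfrac12e(x,m).$$
Let $S$ be the set of such $x$ at which no $m$ is acceptable. For the finite-memory assertion, drop the requirement $e(x,m)>0$. The supremum defining $h$ is then attained, so $S$ is empty.

Let $x\in S$, and take $(x,m_j)\in G$ with $H(x,m_j)\to h(x)$. Then
$$e(x,m_j)\le2\big(h(x)-H(x,m_j)\big)\to0.$$
By (4), $\limsup_jw(x,m_j)\le\alpha h^-(x)$ for every $\alpha$, so $w(x,m_j)\to0$. Thus $x$ is idle and $v(x)=0$. Also $h(x)\le0$, because $H\le w$. On $S$, put $f=\dagger$ and $\gamma=u=0$.

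At the other states of $D\cap\{h<\infty\}$, let $y=(x,m)$, where $m$ is the first acceptable memory state. Put $\gamma(x)=e(y)/2$ and $u(x)=w(y)$. By (3),
$$h(x)+\gamma(x)\le E_y\big[(b-\eta c+Qh)(x,A_0)\big].$$
The negative parts on the right are integrable, since $h(X_1)\ge H(Y_1)$ and $E_y|H(Y_1)|\le w(y)+t(y)$. The integrand is therefore at least $h(x)+\gamma(x)$ with positive probability.

By selection we obtain a measurable $f$ such that $(x,f(x))\in K_v$, $Q(X\setminus D|x,f(x))=0$, $Q_fh^-<\infty$, and
$$h+\gamma+\eta c_f\le b_f+Q_fh.\tag{6}$$
These properties also hold on $S$. Outside $D\cap\{h<\infty\}$, let $f$ be any selector. By (5) and induction, the process under $f$ almost surely stays in $D\cap\{h<\infty\}$. On this set, acceptability and (4) give
$$|v|\le u,\qquad h\le u+\gamma,\qquad u\le(2C_\alpha+1)\gamma+\alpha h^-.\tag{7}$$

**Step 4: verification.** We have $\nu(h^-)\le E|H(Y_0)|<\infty$. By (6),
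$$\gamma+\eta c_f+Q_fh^-\le h^-+b_f^++Q_fh^+.$$
Together with (5), this shows inductively that all terms of (6) are integrable at each time. Summing (6) and using (5) again,
$$\nu(h)+E^f\sum_{j<n}(\gamma+\eta c)\ \le\ E^f\sum_{j<n}b+E^fh(X_n)\ \le\ \bar b-E^fh^-(X_n).\tag{8}$$
Hence $J(c,f)<\infty$, $J(\gamma,f)<\infty$, and $\sup_nE^fh^-(X_n)<\infty$.

In particular $E^f\gamma(X_n)\to0$. Since $\alpha$ in (7) is arbitrary, $E^fu(X_n)\to0$. By (7), $f$ is exact and $\limsup_nE^fh(X_n)\le0$. The first inequality in (8) now yields
$$J(b,f)\ge\nu(h)\ge EH(Y_0)\ge J(b,\pi)-\varepsilon.$$
Finally, when the requirement $e>0$ is kept, $\gamma+1_S$ is positive on $D\cap\{h<\infty\}$ and has finite expected total. So $f$ is transient. ∎

## 4. Stationary policies

Disintegrating a $\sigma$-finite occupation measure can lose mass [15]. This does not happen for eventually stationary policies.

**Lemma 4.** *A transient Markov policy that is stationary from some time $N$ on has the same state–action occupation measure as a stationary policy.*

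*Proof.* It suffices to treat $N=1$. The general case follows by applying this case successively from the laws of $X_{N-1},\dots,X_0$.

So suppose that the policy uses $\psi$ at time 0 and $\chi$ afterwards. Put
$$\beta=\sum_{n\ge0}\nu Q_\psi Q_\chi^n,\qquad \xi=\nu+\beta,\qquad s=\frac{d\nu}{d\xi}\in[0,1],\qquad \varphi=s\psi+(1-s)\chi.$$
The measure $\xi$ is $\sigma$-finite, the given occupation measure is $\xi(dx)\varphi(da|x)$, and $\xi=\nu+\xi Q_\varphi$. The state occupation measure $\xi'=\sum_n\nu Q_\varphi^n$ of $\varphi$ is the minimal solution of this equation. Thus $\zeta=\xi-\xi'$ is a $\sigma$-finite measure with $\zeta=\zeta Q_\varphi$. We must show that $\zeta=0$.

Let $T(x,\cdot)=(1-s(x))Q_\chi(x,\cdot)$ and $\alpha=s\zeta$. Then $\alpha\le\nu$ and $\zeta=\alpha Q_\psi+\zeta T$. For $n\ge1$ we have $\zeta T^n\le\beta Q_\chi^n$. The right side is a tail of the series defining $\beta$, so it tends to zero on sets of finite $\xi$-measure. Therefore
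$$\zeta=\sum_{n\ge0}\alpha Q_\psi T^n.\tag{9}$$

Implement $\varphi$ by tossing a coin with heads probability $s(X_n)$ and using $\psi$ on heads. Let
$$R(x,dy)=\sum_{n\ge0}(Q_\psi T^n)(x,dy)\,s(y).$$
This is the subprobability law of the state at the next head, after a head at $x$. By (9), $\alpha=\alpha R$. As $\alpha$ is finite, $R^j1=1$ holds $\alpha$-a.e. for every $j$.

The expected number of heads under $\varphi$ is $\xi'(s)\le\xi(s)\le1$. Counting only trajectories with a head at time 0, it is at least
$$\sum_{j\ge0}\nu(s\,R^j1)\ge\sum_{j\ge0}\alpha(s).$$
Thus $\zeta(s^2)=\alpha(s)=0$. Hence $\alpha=0$, and (9) gives $\zeta=0$. ∎

**Proof of Theorem A(a).** Take $L,v,\sigma_1,\dots,\sigma_k,\varrho$ from Lemmas 1 and 2. Choose $N$ with
$$\sum_iE^{\sigma_i}\sum_{n\ge N}c\le\varrho/3.$$
Let $\nu_i$ be the law of $X_N$ under $\sigma_i$, and let $\nu'=k^{-1}\sum_i\nu_i$.

Observe the uniform mixture of the $\sigma_i$ from time $N$ on. Markov replacement gives an exact controller with initial law $\nu'$ and expected total $c$ at most $\varrho/(3k)$. Apply Lemma 3 with $b=-c$, for which $\bar b=0$. We obtain a deterministic policy with stops, $f$, which from $\nu'$ is exact and transient and has expected total $c$ at most $2\varrho/(3k)$.

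Let $\sigma_i'$ follow $\sigma_i$ before time $N$ and $f$ from then on. Since $\nu_i\le k\nu'$, this policy is exact and transient, and $|J(\sigma_i')-J(\sigma_i)|\le\varrho$. By Lemma 2, a mixture of the $\sigma_i'$ has performance $J(\pi)$. Its Markov replacement is transient and uses $f$ from time $N$ on. Lemma 4, applied in the model with $\dagger$, gives $\varphi$. ∎

The proof also shows that $\varphi$ is transient.

## 5. Finite mixtures

**Proof of Theorem A(b), including the finite-memory case of (d).** Take $L$ and $v$ from Lemma 1. Let $\mathcal C$ be the convex hull of the performance vectors of exact deterministic policies with stops. If $\pi$ has finite memory, use only policies without stops. Then $\mathcal C\subset J(\pi)+L$, and $\mathcal C$ is nonempty by Lemma 3 with $b=0$.

Suppose that $\mathcal C$ misses $J(\pi)+\mathbb R^d_+$. A nonempty convex set and a nonempty polyhedron disjoint from it can be separated by a hyperplane that does not contain the convex set [19, Theorem 20.2]. So there are a unit vector $\ell$ and a number $\beta$ with
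$$\ell\cdot z\le\beta\le\ell\cdot z'\qquad(z\in\mathcal C,\ z'\in J(\pi)+\mathbb R^d_+),$$
and $\ell\cdot z<\beta$ for some $z\in\mathcal C$. It follows that $\ell\ge0$. It also follows that $\ell\notin L^\perp$, since otherwise $\ell\cdot z=\ell\cdot J(\pi)\ge\beta$ throughout $\mathcal C$.

Lemma 1 gives an exact controller $\sigma$ with $\ell\cdot J(\sigma)>\beta$, of finite memory if $\pi$ has finite memory. The function $b=\ell\cdot r$ satisfies $|b|\le c$ and $b^+\le\sum_ir_i^+$. By (GC), Lemma 3 applies to $\sigma$ and yields $z\in\mathcal C$ with $\ell\cdot z>\beta$. This is a contradiction.

So a finite mixture dominates $J(\pi)$. Keep its components, and choose weights that maximize the first coordinate subject to the other $d-1$ inequalities and to the weights summing to one. A basic optimal solution of this linear program has at most $d$ positive weights.

If all policies are integrable, apply the domination result to $(r,-r)$, which has the same idle states as $r$. This gives a finite mixture with performance exactly $J(\pi)$. Carathéodory's theorem in $\mathbb R^d$ reduces it to $d+1$ components. ∎

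## 6. Atomless models

We fix the action on larger and larger sets, an idea due to Ornstein [17]. Here each step must preserve the entire performance vector exactly.

**Lemma 5.** *Suppose that the model is atomless and has no idle states. Let $\varphi$ be an integrable stationary policy, let $b$ be measurable with $0\le b\le c$, and let $\varepsilon>0$. There are a selector $f$, a Borel set $F$, and an integrable policy $\sigma$ that always uses $f$ on $F$, such that $J(\sigma)=J(\varphi)$ and*
$$P^f(\tau\le1/\varepsilon)\le\varepsilon,\qquad E^f\sum_{n<\tau}b\ge J(b,\varphi)-\varepsilon,\tag{10}$$
*where $\tau=\inf\{n:X_n\in X\setminus F\}$.*

*Proof.* **Step 1: a reduction.** Apply Lemmas 1 and 2 to $\varphi$. The function $w(x)=J_x(c,\varphi)$ is positive because no state is idle.

Let $D$ be the set of states from which, almost surely under $\varphi$, we have $|v(X_n)|\le w(X_n)<\infty$ and $(X_n,A_n)\in K_v$ for all $n$. Then $\nu$ is carried by $D$. For $x\in D$, the measure $\varphi(\cdot|x)$ is carried by the actions with
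$$(x,a)\in K_v,\qquad Q(X\setminus D|x,a)=0,\qquad Qw(x,a)<\infty.$$
Restrict the model to these states and actions. The restricted model has a selector, by the selection theorem, and its selectors extend to the original model. Now $w$ and $Qw$ are finite everywhere, and *every integrable policy with $Ew(X_n)\to0$ is exact*.

**Step 2: confining the perturbations to a small set.** Choose an integer $N_0\ge1/\varepsilon$ and $R\ge1$ such that
$$V=\min\Big\{R,\sum_{n\le N_0}b\Big\}\quad\text{satisfies}\quad E^\varphi V>J(b,\varphi)-\varepsilon/2.$$
Put $\varepsilon'=\varepsilon/(4R)$.

The laws $\nu_n$ of $X_n$ under $\varphi$ are atomless. Each $\sigma_i$ differs from $\varphi$ only at one time $n_i$, so
$$J(\sigma_i)-J(\varphi)=\int\Delta_i\,d\nu_{n_i},$$
where the integrable function $\Delta_i(x)$ is the expected gain from deviating at $x$. Given $t\in(0,1)$, Lyapunov's convexity theorem provides a Borel set $B$ carrying the fraction $t$ of each of the measures $\nu_0,\dots,\nu_{N_0}$ and of each vector measure $\Delta_i\nu_{n_i}$.

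Choose $t$ and $\eta>0$ so small that the event
$$\mathcal E=\big\{X_n\in B\cup\{x\in X:w(x)<\eta\}\text{ for some }n\le N_0\big\}$$
has $P^\varphi(\mathcal E)<\varepsilon'$. Modify each $\sigma_i$ so that it deviates only on $B$. This multiplies $J(\sigma_i)-J(\varphi)$ by $t$. By (2), the conclusion of Lemma 2 remains valid with $t\varrho$ in place of $\varrho$. We keep the names $\sigma_i$ and $\varrho$ for the modified objects, and put $\sigma_0=\varphi$.

Let $\Gamma=2\nu(w)+1$, and choose $C\ge1$ with $\Gamma/(C\eta)\le\varepsilon'$. Then choose $N$ larger than $N_0$ and all the $n_i$, such that
$$(C+1)E^{\sigma_i}w(X_N)<\min\{1,\varrho\}\qquad(0\le i\le k).\tag{11}$$

**Step 3: a random selector.** Choose a measurable $\Phi(x,u)\in A(x)$ that has law $\varphi(\cdot|x)$ when $u$ is uniform on $[0,1]$. Take a refining sequence of finite Borel partitions of $X$ that separates points.

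For the $j$-th partition, attach independent uniform variables $U=(U_I)$ to its cells, and put $f_U(x)=\Phi(x,U_I)$ for $x\in I$. Let $\sigma_i^U$ use $f_U$ off $B$ and $\sigma_i$ on $B$. Let $T$ be the minimum of $N$ and the first time at which the process is in a cell it has visited before.

Under $\sigma_i$, almost surely no state is repeated, because $Q$ is atomless. Hence $P^{\sigma_i}(T<N)\to0$ as $j\to\infty$. Likewise, the probability that two independent $\sigma_i$-trajectories share a cell by time $N$ tends to zero.

*Claim.* Suppose that $\Psi_j$ is a function of $(X_0,A_0,\dots,X_T)$ and that $\Psi_j\to\Psi$ in $L^1(P^{\sigma_i})$. Then $E^{\sigma_i^U}\Psi_j\to E^{\sigma_i}\Psi$ in probability.

Each action chosen by $f_U$ before time $T$ uses a fresh uniform variable. So, after averaging over $U$, the history up to $X_T$ has the same law as under $\sigma_i$. This gives convergence of the means. It also shows that truncating $\Psi_j$ changes $E^{\sigma_i^U}\Psi_j$, in $L^1$, by at most the truncation error under $\sigma_i$. We may therefore assume that the $\Psi_j$ are uniformly bounded.

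Two trajectories that are conditionally independent given $U$, each stopped at its own time $T$, can be coupled with two independent stopped $\sigma_i$-trajectories. The pairs agree unless the latter trajectories share a cell. Hence the variance of $E^{\sigma_i^U}\Psi_j$ tends to zero, which proves the claim.

Apply the claim to the sums of $r$, $c$ and $w$ before time $T$, to $w(X_T)$, to $1_{\mathcal E\cup\{T<N\}}$, and to $V1_{\{T=N\}}$. The required $L^1$ convergence follows from dominated convergence. Using (11) and $E^\varphi w(X_n)\le\nu(w)$, we can fix $j$ and $U$ such that all these expectations are finite and, with $f=f_U$ and $\chi=\sigma_0^U$,
$$\Big|E^{\sigma_i^U}\sum_{n<T}r-J(\sigma_i)\Big|+C\,E^{\sigma_i^U}w(X_T)<\varrho\qquad(1\le i\le k),\tag{12}$$
$$E^\chi\Big[\sum_{n<T}(c+w/N)+Cw(X_T)\Big]<\Gamma,\tag{13}$$
$$P^\chi(\mathcal E)<\varepsilon',\qquad E^\chi V>J(b,\varphi)-\varepsilon/2.\tag{14}$$

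**Step 4: an exact continuation.** The policy $\chi$ is stationary. Put
$$s_0=Cw,\qquad s_{l+1}=\min\{Cw,\ c_\chi+w/N+Q_\chi s_l\}.$$
These functions decrease. Since $Q_\chi w<\infty$, their limit satisfies
$$s=\min\{Cw,\ c_\chi+w/N+Q_\chi s\}.$$
Iterating this equation up to the bounded stopping time $T$ and using (13) gives $\nu(s)\le\Gamma$.

Let $G=\{s<Cw\}$, and let $\psi$ be the stationary policy equal to $\chi$ on $G$ and to $\varphi$ off $G$. Off $G$ we have $s=Cw\ge c_\varphi+Q_\varphi s$. Hence $s\ge c_\psi+1_Gw/N+Q_\psi s$ everywhere, and so
$$J_x(c+1_Gw/N,\psi)\le Cw(x).\tag{15}$$
The policies $\psi$ and $\varphi$ agree before the first visit to $G$. The strong Markov property for $\varphi$ at that visit gives
$$w(x)\le J_x(c+1_Gw,\psi).\tag{16}$$

Let $\sigma_i'$ follow $\sigma_i^U$ before time $T$ and $\psi$ from then on. By (12) and (15), it is integrable and $|J(\sigma_i')-J(\sigma_i)|<\varrho$. For $n\ge N$, (16) bounds $E^{\sigma_i'}w(X_n)$ by $E^{\sigma_i'}\sum_{m\ge n}(c+1_Gw)$. By (15), this is the tail of a convergent series. So $\sigma_i'$ is exact.

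By Lemma 2, some mixture $\sigma$ of the $\sigma_i'$ has $J(\sigma)=J(\varphi)$. It always uses $f$ on $F=G\setminus B$.

**Step 5: the exit time.** Let $\tau_G$ be the first visit to $X\setminus G$. Since $s\ge Q_\chi s$ on $G$ and $s=Cw$ off $G$,
$$C\,E^\chi[w(X_{\tau_G});\ \tau_G<\infty]\le\nu(s)\le\Gamma.$$
Therefore
$$P^\chi(\tau\le N_0)\le P^\chi(\mathcal E)+\frac{\Gamma}{C\eta}\le2\varepsilon'=\frac{\varepsilon}{2R}.$$
Also $\sum_{n<\tau}b\ge V-R1_{\{\tau\le N_0\}}$. Since $\chi=f$ before time $\tau$, these two estimates and (14) give (10). ∎

**Proof of Theorem A(c).** Section 4 gives a transient stationary policy with stops, $\varphi_0$, with $J(\varphi_0)=J(\pi)$. Regard $\dagger$ as an ordinary action. The model remains atomless.

Put $b=|r|$, and choose $g:X\to(0,1]$ with $J(g,\varphi_0)<\infty$. Use the reward vector $\hat r=(r,b,g)$, where $g(x)$ is earned under every action, including $\dagger$. No state is idle for $\hat r$.

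Apply Lemma 5 repeatedly, at stage $j$ to $\varphi_{j-1}$ with $\varepsilon=2^{-j}$, obtaining $f_j$, $F_j$ and $\tau_j$. After stage $j$, reduce $A(x)$ to $\{f_j(x)\}$ for $x\in F_j$. The restricted model still attains $J(\hat r,\varphi_0)$ and has no idle states. By Theorem A(a), it has a stationary policy $\varphi_j$ with $J(\hat r,\varphi_j)=J(\hat r,\varphi_0)$.

The restrictions are nested, so there is a single selector $f$ that equals $f_j$ on $F_j$ for every $j$. The policies $f$, $f_j$ and $\varphi_j$ agree before time $\tau_j$. By (10) and the Borel–Cantelli lemma, $\tau_j\to\infty$ almost surely under $f$. Fatou's lemma then gives $J(b,f)\le J(b,\varphi_0)<\infty$. Moreover,
$$\Big|E^f\sum_{n<\tau_j}r-J(r,\varphi_0)\Big|\le E^{\varphi_j}\sum_{n\ge\tau_j}b=J(b,\varphi_0)-E^f\sum_{n<\tau_j}b\le2^{-j}.$$
Dominated convergence gives $J(r,f)=J(r,\pi)$. ∎

## 7. Removing the stops

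**Proof of Theorem A(d).** The finite-memory assertion was proved in Section 5.

Suppose that $\pi$ is transient. Append to $r$ the coordinate $-g$, where $g>0$ and $J(g,\pi)<\infty$. No state is idle for the enlarged vector, and every policy that is integrable for it is transient.

Suppose that $\pi$ is proper. Append the coordinate $\rho(x,a)=1-Q(X|x,a)$, which, like every reward, is zero for $\dagger$. Its expected total is the probability of terminating through an original action, and this is maximal under $\pi$. A policy that matches this coordinate is therefore proper and almost surely never uses $\dagger$. The same holds for every component of positive weight in a dominating mixture. Replacing $\dagger$ by any selector then changes nothing.

Both added coordinates preserve (GC). Apply (a), (c) and the domination part of (b) to the enlarged vector, also appending $-r$ for the equality in (b). Then reduce the number of components in the original $d$ coordinates, as in Section 5. ∎

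**Proof of Theorem B.** (a) In the policy from Theorem A(a), replace stopping by a permanent switch to $f_0$. By (Z), this adds only nonnegative rewards. If $r\ge0$, replace $\dagger$ by the single action $f_0(x)$ instead. The resulting policy is stationary, and its occupation measure on $K$ is at least the previous one.

(b) Make the same permanent switch in each component of the mixture from Theorem A(b). Each resulting policy has two memory states, does at least as well as before, and is integrable by (Z) and (GC). By the finite-memory part of Theorem A(d), each is dominated by a finite mixture of deterministic policies without stops. Combine these mixtures and reduce to $d$ components as in Section 5. ∎

**The convex program of Dufour and Genadot.** An example in [5] suggests that the Slater condition is not needed for their results. This is true in general. Under their other hypotheses, all policies are integrable [5, Lemma 4.4 and Assumption B]. By [5, Lemma 4.1], the one-switch policy of Theorem B has an occupation measure of the form
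$$D_1(x)\varphi(da|x)p(dx)+D_2(x)\delta_{f_0(x)}(da)p(dx).$$
Here $p$ is their reference measure, $D_1$ is finite, and $D_2$ takes values in $[0,\infty]$.

Separating the set $\{D_2=\infty\}$ shows that this measure is generated by a variable of their convex program. We allow both kernels of a variable to vanish at a state, as they implicitly do in their Lemma 4.2 and their example. Their Theorem 4.3, which does not use the Slater condition, dominates every such variable by a stationary policy. Hence the control problem and the convex program have the same value, and every policy is dominated by a stationary one, without the Slater condition.
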